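\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Ha}{{\mathcal H}_{\rm aff}}
\newcommand{\Gal}{{\rm Gal}_{{\mathbb Q}_p}}
\newcommand{\D}{{\bf D}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{center}{\bf Supersingular Hecke modules and expansions in base $p$}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $k$ be a finite field of characteristic $p$ and let $\HH$ be the pro-$p$-Iwahori Hecke $k$-algebra of ${\rm GL}_n(\Q_p)$, $n\ge2$. Grosse-Kl\"onne constructed a functor from finite dimensional $\HH$-modules to $\Gal$-representations. He proved that in dimension $n$ it matches the absolutely simple supersingular modules bijectively with the absolutely irreducible representations. We give a short proof, including the construction of the functor, for all $p$, $n$ and $k$. The construction rests on one identity in ${\rm SL}_2(\F_p)$ and a count of generators. The bijection reduces to the base $p$ expansion of points on the circle ${\mathbb R}/(p-1)\Z$.
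\end{abstract}

\tableofcontents

\section{Introduction}

Colmez \cite{col} realized the mod $p$ Langlands correspondence for ${\rm GL}_2(\Q_p)$ by a functor with values in Fontaine's $(\varphi,\Gamma)$-modules. For $G={\rm GL}_n(\Q_p)$, part of this picture survives if one replaces representations of $G$ by modules over its pro-$p$-Iwahori Hecke algebra $\HH$. Vign\'eras \cite{vig} and Ollivier \cite{oll} showed that, in dimension $n$, simple supersingular modules and irreducible Galois representations are equal in number, once an unramified parameter is fixed on each side. Grosse-Kl\"onne \cite{gk} explained this equality by a functor. He attaches to an $\HH$-module $M$ a coefficient system on a half tree in the building of $G$, and he obtains an \'etale $(\varphi,\Gamma)$-module $\D(M)$ from the dual of its homology. Write $V(M)$ for the corresponding Galois representation. There are two versions of the functor, one for each end of the Dynkin diagram. Our aim is a simpler proof of his result \cite[Theorem 8.8]{gk}.\\

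{\bf Theorem \ref{main}:} {\it For either version of the functor, $M\mapsto V(M)$ gives a bijection, on isomorphism classes, from

(a) the absolutely simple supersingular $\HH$-modules of dimension $n$ over $k$, onto

(b) the absolutely irreducible smooth $\Gal$-representations of dimension $n$ over $k$.}\\

Two steps in the argument of \cite{gk} require substantial preparation. The first is the finiteness of $\D(M)$. The homology in question is a torsion $k[[t]]$-module $\Delta(M)$, and one must bound the kernel of $t$ on it. In \cite{gk} this is done by a computation in group cohomology, whose hypotheses are checked using the flatness of the universal module of ${\rm SL}_2(\F_p)$. We observe that $\Delta(M)$ is an increasing union of finite length modules with $\dim M$ generators. On each of these the kernel and the cokernel of $t$ have the same dimension, so the bound follows.

The second step is to show that the functor preserves irreducibility and that $V(M)$ determines $M$. In \cite{gk} this involves irreducibility criteria for $k[[t]][\varphi,\Gamma]$-modules, Colmez' theory of $\psi$-stable lattices, and a reconstruction of $M$ from $\Delta(M)$; see the remark after Theorem 8.7 there on the difficulty of a direct approach. We argue directly. A character $\chi$ of the affine subalgebra of $\HH$ is encoded by a class $s_0\in\Z/(p-1)\Z$ and a periodic sequence of digits $r_j\in\{0,\ldots,p-1\}$. We read these data as the single point
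$$x(\chi)=s_0+\frac{r_1}{p}+\frac{r_2}{p^2}+\cdots\quad\in\quad\Z_{(p)}/(p-1)\Z.$$
Rotating the affine Dynkin diagram multiplies $x(\chi)$ by $p$. The same group $\Z_{(p)}/(p-1)\Z$ parametrizes the tame characters of inertia, with Frobenius acting by $p$, and we show that the functor realizes $\chi\mapsto x(\chi)$. Irreducibility, injectivity and surjectivity then follow together from the existence and uniqueness of expansions in base $p$.

No result of \cite{gk} is used. We quote the same general background as that paper: the description of supersingular modules in \cite{vig} and \cite{oll}, a description of parahoric invariants in \cite{os}, Fontaine's equivalence \cite{fon}, and the structure of tame inertia \cite{ser}.

Several of the ideas we keep come from earlier work. Presentations over $k[[t]][\varphi]$ were used by Emerton \cite{eme} for $n=2$. They were also used by Grosse-Kl\"onne in \cite{gk2}, which defines a Lubin-Tate variant of the functor on supersingular modules and proves, again with the help of $\psi$-stable lattices, the deeper statement that it is fully faithful. The duality argument in Proposition \ref{etale} is standard; see \cite{col} and \cite{bre}. The formulae in Lemma \ref{sl2}(c) and Proposition \ref{explicit}, including the digits $r_j$, occur in \cite{gk}, and we only shorten their derivation. Trivializing such $(\varphi,\Gamma)$-modules by a root of $t$ follows Berger \cite{ber}. Coding the periodic points of multiplication by $p$ on a circle by their digits is classical.

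Section \ref{secsl2} contains the computation in ${\rm SL}_2(\F_p)$. In section \ref{secfun} we construct the functor and identify it with the one in \cite{gk}. In section \ref{secss} we parametrize the supersingular modules and compute their $(\varphi,\Gamma)$-modules. Section \ref{secgal} passes to Galois representations and completes the proof.\\

{\bf Remarks:} (a) The statement in \cite{gk} says ``irreducible'' in (b). As in the proof given there, this must be read as ``absolutely irreducible''. Indeed, let Frobenius act on the degree $n$ extension of $k$ by multiplication with a generator. This unramified representation is irreducible over $k$ but not absolutely so, hence is not in the image.

(b) We do not treat the other topics of \cite{gk}: general split groups, coefficients not killed by $p$, and principal series.\\

{\it Notations:} Fix a prime $p$, an integer $n\ge2$ (called $d+1$ in \cite{gk}) and a finite field $k\subset\Fb$. The letter $M$ denotes a left $\HH$-module of finite dimension over $k$, and $(.)^*$ denotes the $k$-linear dual. Put $\Lambda=k[[t]]$. It carries the continuous $k$-algebra endomorphism $\varphi$ with $\varphi(t)=t^p$, and the action of $\Gamma=\{\gamma_a\,|\,a\in\Z_p^\times\}$ with $\gamma_a(1+t)=(1+t)^a$.

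\section{An identity in ${\rm SL}_2(\F_p)$}\label{secsl2}

Let $I_0\subset{\rm GL}_n(\Z_p)$ be the group of matrices which are upper triangular unipotent modulo $p$. Let $\overline T$ be the group of diagonal matrices with Teichm\"uller entries. Put $X=k[G/I_0]$, with base point $\one=I_0$, and $\HH={\rm End}_G(X)^{\rm op}$. For $g\in G$ define $[g]\in\HH$ by requiring $\one[g]$ to be the sum of the cosets in $I_0gI_0$; this is $T_{g^{-1}}$ in \cite{gk}. We have $[g][g']=[gg']$ if $g$ or $g'$ normalizes $I_0$.

The two versions of the functor correspond to the following choices, where $E_{n-1}$ is the identity matrix. In the first we embed ${\rm SL}_2$ as the lower right block of ${\rm GL}_n$ and put
$$u=\begin{pmatrix}0&E_{n-1}\\p&0\end{pmatrix},\qquad\tau(a)={\rm diag}(1,\ldots,1,a^{-1})\quad(a\in\Z_p^\times).$$
In the second we embed ${\rm SL}_2$ as the upper left block and put
$$u=\begin{pmatrix}0&p^{-1}\\E_{n-1}&0\end{pmatrix},\qquad\tau(a)={\rm diag}(a,1,\ldots,1).$$
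In the embedded ${\rm SL}_2$ consider
$$\nu=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad h(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.$$
Put
$$\phi=w\tau(-1)u\in G,\qquad S=[w^{-1}]\in\HH,\qquad U=[\tau(-1)u]\in\HH^\times.$$
The element $\phi$ is the one used in \cite[section 8]{gk}. For both choices $u$ normalizes $I_0$, the element $U^n$ is central, and
\begin{gather}\tau(a)\nu\tau(a)^{-1}=\nu^a,\qquad\tau(a)\phi=\phi\tau(a),\qquad\tau(a)=h(a)\cdot u\tau(a)u^{-1}.\label{rel}\end{gather}

Let $P$ be the parahoric subgroup generated by $I_0$, $\overline T$ and $w$. Its pro-$p$ radical is $K=I_0\cap wI_0w^{-1}$. The elements $y$ and $\nu^awy$, for $y\in\overline T$ and $0\le a<p$, represent $P/I_0$. The $[y]$ and $[wy]$ form a basis of the subalgebra $\HH_P={\rm End}_P(k[P/I_0])^{\rm op}$ of $\HH$. By \cite[Proposition 4.25]{os} the natural map $k[P/I_0]\otimes_{\HH_P}\HH\to X^K$ is bijective.\\

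{\bf Definition:} Let $R(M)$ be the representation of $P/K$ given by
$$R(M)=X^K\otimes_\HH M=k[P/I_0]\otimes_{\HH_P}M.$$
We make it a $\Lambda$-module, killed by $t^p$, by letting $1+t$ act as $\nu$. From now on we also write $\nu$ for $1+t\in\Lambda$.

\begin{lem}\label{sl2} (a) The map $M\to R(M)$, $m\mapsto\one\otimes m$, is injective. We treat it as an inclusion; then $tM=0$.

(b) We have $R(M)=\Lambda\cdot wM$, and for $m\in M$,
\begin{gather}m=w(Sm)-\sum_{a=1}^{p-1}\nu^aw\big([h(a)^{-1}]m\big).\label{gauss}\end{gather}

(c) Let $0\le j\le p-1$. Suppose $e\in M$ satisfies $[h(a)]e=a^je$ for all $a$, and $Se=-\delta_{j,p-1}e$. Then $t^jwe=j!\,e$.
\end{lem}

{\sc Proof:} (a) We use the well known fact that $\HH_P$ is a Frobenius algebra. To see it, take the coefficient of $[w]$ in a product. This bilinear form vanishes on the span of the $[y]$, and it pairs that span perfectly with the span of the $[wy]$, in either order. So it is non degenerate. Thus $\HH_P$ is self-injective, and $\one\HH_P\cong\HH_P$ is a direct summand of the right $\HH_P$-module $k[P/I_0]$.

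(b) We have $\left(\begin{smallmatrix}1&0\\1/a&1\end{smallmatrix}\right)=\nu^awh(a)^{-1}\nu^a$. Since ${\rm SL}_2(\Z_p)$ acts on $X^K$ through ${\rm SL}_2(\F_p)$, we get
$$w\one S=\sum_{a=0}^{p-1}w\nu^aw^{-1}\one=\one+\sum_{a=1}^{p-1}\begin{pmatrix}1&0\\1/a&1\end{pmatrix}\one=\one+\sum_{a=1}^{p-1}\nu^aw\one[h(a)^{-1}].$$
This proves (\ref{gauss}). Our representatives for $P/I_0$ give $R(M)=M+\Lambda\cdot wM$, and $M\subset\Lambda\cdot wM$ by (\ref{gauss}).

(c) By (\ref{gauss}) we have $e=q\cdot we$, where $q=-\delta_{j,p-1}-\sum_{a=1}^{p-1}a^{-j}(1+t)^a$. In $\F_p$ the sum $\sum_{a=1}^{p-1}a^l$ is $-1$ if $p-1$ divides $l$, and is $0$ otherwise. Hence the constant term of $q$ is $\delta_{j,0}$. For $1\le i\le j$, the polynomial $\binom ai$ in $a$ has leading term $a^i/i!$ and no constant term, so the coefficient of $t^i$ in $q$ is $\delta_{i,j}/j!$. Thus $j!\,q=\mu t^j$ with $\mu\in1+t\Lambda$. Since $\mu$ fixes $e$, the claim follows.\hfill$\Box$

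\section{The functor $\D$}\label{secfun}

Let $A=\bigoplus_{j\ge0}\Lambda\varphi^j$ be the twisted polynomial ring in which $\varphi\lambda=\varphi(\lambda)\varphi$. The elements $\nu^a\varphi^j$, for $j\ge0$ and $0\le a<p^j$, form a basis of $A$ as a right $\Lambda$-module.\\

{\bf Definition:} Let $\Delta(M)$ be the cokernel of the $A$-linear map
$$\partial:A\varphi\otimes_\Lambda M\longrightarrow A\otimes_\Lambda R(M),\qquad\varphi\otimes m\mapsto\varphi\otimes m-1\otimes w(Um).$$
This map is well defined because $t^pR(M)=0$. Let $\gamma_a$ act on both sides by $\lambda\varphi^j\otimes x\mapsto\gamma_a(\lambda)\varphi^j\otimes\tau(a)x$. As $w(Um)=\phi\one\otimes m$, formula (\ref{rel}) shows that this action is well defined and commutes with $\partial$. Thus $\Delta(M)$ has a smooth semilinear $\Gamma$-action commuting with $\varphi$.

\begin{pro}\label{finite} The map $R(M)\to\Delta(M)$ is injective. The module $\Delta(M)$ is the increasing union of its submodules $\Lambda\varphi^jM$, $j\ge0$, and the kernel of $t$ on $\Delta(M)$ is $M$.
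\end{pro}

{\sc Proof:} By Lemma \ref{sl2}(a) and the freeness of $\Lambda\varphi^j$ as a right $\Lambda$-module, $\partial$ preserves the degree in $\varphi$ of every non zero element. So $\partial$ is injective, and its image meets $1\otimes R(M)$ trivially.

In $\Delta(M)$ we have $\varphi m=w(Um)$. Hence $\Lambda\varphi M=R(M)\supset M$ by Lemma \ref{sl2}(b), which gives the second assertion. The module $\Lambda\varphi^jM$ is killed by $t^{p^j}$ and is generated by $\dim M$ elements. On it the kernel and the cokernel of $t$ therefore have the same dimension, at most $\dim M$. This kernel contains $M$, so it equals $M$.\hfill$\Box$\\

Write $\Delta=\Delta(M)$. For $\ell\in\Delta^*$ put $(\lambda\ell)(x)=\ell(\lambda x)$ and $(\gamma\ell)(x)=\ell(\gamma^{-1}x)$. By Proposition \ref{finite}, $\Delta^*$ is $t$-adically complete with $\Delta^*/t\Delta^*=M^*$, so it is finitely generated over $\Lambda$. Therefore
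$$\D(M)=k((t))\otimes_\Lambda\Delta^*$$
is finite dimensional over $k((t))$, with a continuous semilinear $\Gamma$-action.

\begin{pro}\label{etale} $\D(M)$ is an \'etale $(\varphi,\Gamma)$-module, functorially in $M$, in such a way that $\varphi(\ell)=\ell'$ whenever $\ell,\ell'\in\Delta^*$ satisfy
\begin{gather}\ell'(\nu^a\varphi x)=\delta_{a,0}\,\ell(x)\qquad\mbox{for all }x\in\Delta,\ 0\le a<p.\label{crit}\end{gather}
\end{pro}

{\sc Proof:} Put $\psi(\ell)=\ell\circ\varphi$, so that $\psi(\varphi(\lambda)\ell)=\lambda\psi(\ell)$. Consider
$$\Psi:\Delta^*\longrightarrow\Lambda\otimes_{\varphi,\Lambda}\Delta^*,\qquad\ell\mapsto\sum_{a\in\Z_p/p\Z_p}\nu^{-a}\otimes\psi(\nu^a\ell).$$
Each summand depends only on the class of $a$. It follows that $\Psi$ commutes with $\nu$ and with $\Gamma$. It also commutes with $\varphi(\Lambda)$, so it is $\Lambda$-linear. If $\Psi(\ell)=0$, then $\ell$ vanishes on $\sum_a\nu^a\varphi\Delta$, which is $\Delta$ by Proposition \ref{finite}. So $\Psi$ is an injection between modules of the same finite rank, and it becomes bijective when $t$ is inverted. Define $\varphi(\ell)=\Psi^{-1}(1\otimes\ell)$ on $\D(M)$. This map is semilinear and commutes with $\Gamma$, and its linearization $\Psi^{-1}$ is bijective. Condition (\ref{crit}) says that $\Psi(\ell')=1\otimes\ell$.\hfill$\Box$

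\begin{lem}\label{same} $\D(M)$ is the $(\varphi,\Gamma)$-module denoted by $\D(\Theta_*{\mathcal V}_M)$ in \cite{gk}.
\end{lem}

{\sc Proof:} We only have to unwind the definitions of \cite{gk}. There ${\mathcal V}=\Theta_*{\mathcal V}_M$ is a coefficient system on a half tree with vertices $\nu^a\varphi^j{\mathfrak v}_0$ and edges $\nu^a\varphi^j{\mathfrak e}_0$, for $j\ge0$ and $0\le a<p^j$. The edge $\varphi{\mathfrak e}_0$ joins ${\mathfrak v}_0$ to $\varphi{\mathfrak v}_0$, and $\overline{\mathfrak X}_+$ is the half tree with the loose edge ${\mathfrak e}_0$ deleted. The operators $\nu$ and $\varphi$ act by bijections between the values of ${\mathcal V}$, the latter through $\phi\in G$. One has ${\mathcal V}({\mathfrak e}_0)=X^{I_0}\otimes_\HH M=M$ and ${\mathcal V}({\mathfrak v}_0)=R(M)$, and on these spaces $\nu$ and $\gamma_a$ act through the elements $\nu$ and $\tau(a)$ of $G$.

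The modules of $1$-chains and $0$-chains on $\overline{\mathfrak X}_+$ are thus $A\varphi\otimes_\Lambda M$ and $A\otimes_\Lambda R(M)$. The two transition maps at $\varphi{\mathfrak e}_0$ send $\varphi\otimes m$ to $\varphi\otimes m$ and to $1\otimes(\phi\one\otimes m)$. Hence the boundary map is $\partial$, and $H_0(\overline{\mathfrak X}_+,{\mathcal V})=\Delta$.\footnote{We use the oriented boundary, as do the computations in \cite[section 8]{gk}. Adding the two transition maps instead, as in \cite[section 4]{gk}, replaces $\varphi$ by $-\varphi$. This twists all $V(M)$ by one fixed unramified character and does not affect Theorem \ref{main}.}

In \cite[section 7]{gk} the $(\varphi,\Gamma)$-module is $k((t))\otimes_\Lambda\Delta^*$, with the above $\Gamma$-action. Its Frobenius is defined on the forms vanishing on $M$, which span $\D(M)$ because they include $t\Delta^*$. On these forms it is the transpose of the map on $0$-chains which is $\varphi^{-1}$ at the vertices in the image of $\varphi$ and zero at the others. This map sends $\nu^a\varphi x$ to $\delta_{a,0}x$ for $0\le a<p$, so the definition is (\ref{crit}).\hfill$\Box$\\

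{\bf Remark:} Although we do not need it, formula (\ref{gauss}) also gives the exactness of $\D$. Let $L$ be the kernel of the surjection $\Lambda\otimes_kM\to R(M)$, $\lambda\otimes m\mapsto\lambda wm$. Let $Q$ be the $\Lambda$-linear endomorphism of $\Lambda\otimes_kM$ with $Q(m)=1\otimes Sm-\sum_{a=1}^{p-1}\nu^a\otimes[h(a)^{-1}]m$. By Lemma \ref{sl2}, $Q$ induces an injection $M\to t^{-1}L/L$, and these spaces have the same dimension. By Nakayama's Lemma, $tQ$ is an isomorphism of $\Lambda\otimes_kM$ onto $L$. Now the snake lemma, applied to the injective maps $tQ$ and $\partial$ in turn, shows that $R$ and $\Delta$ are exact. Hence so is $\D$.

\section{Supersingular modules}\label{secss}

\subsection{Characters as points on a circle}

The following standard piece of Clifford theory will serve on both sides of the bijection. Let $B$ be a $k$-algebra generated by a subalgebra $B_0$ and by $U^{\pm1}$, where $U$ is a unit normalizing $B_0$. For a character $\chi:B_0\to\Fb$ put $\chi_i(y)=\chi(U^{-i}yU^i)$. We call $\{\chi_i\,|\,i\in\Z\}$ the orbit of $\chi$.

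\begin{lem}\label{cliff} Let $Y$ be a $B$-module of dimension $n$ over $k$ such that $Y\otimes_k\Fb$ contains $\chi$. Then $Y$ is absolutely simple if and only if the orbit of $\chi$ has $n$ elements. In that case $U^n$ acts by a scalar in $k^\times$, and this scalar together with the orbit is a complete isomorphism invariant of $Y$.
\end{lem}

{\sc Proof:} As $U^i$ maps the $\chi$-eigenspace onto the $\chi_i$-eigenspace, the orbit is finite, say with $l$ elements. Choose an eigenvector $e$ of $U^l$ in the $\chi$-eigenspace. The vectors $e,Ue,\ldots,U^{l-1}e$ belong to distinct characters, and $U$ permutes their lines cyclically. So they form a basis of a simple submodule. This proves the assertions over $\Fb$. They descend to $k$ because ${\rm Hom}$ commutes with extension of scalars.\hfill$\Box$\\

We apply this to $B=\HH$, with $U$ as in section \ref{secsl2}. For $B_0$ we take the affine subalgebra $\Ha$, generated by the $[y]$ for $y\in\overline T$ and by the $U^{-i}SU^i$ for $i\in\Z/n\Z$. We quote two facts.

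\begin{itemize}
\item[(H1)] (\cite[Theorem 1, Proposition 2]{vig}) We have $\HH=\bigoplus_{i\in\Z}U^i\Ha$. To give a character $\chi$ of $\Ha$ is to give a character of $\overline T$ and values $\chi_i(S)\in\{0,-1\}$ for $i\in\Z/n\Z$, where $-1$ is allowed only if $\chi_i([h(a)])=1$ for all $a$.
\item[(H2)] (\cite[Theorem 5]{vig}, \cite[Theorem 7.3]{oll}) A simple $\HH\otimes_k\Fb$-module of dimension $n$ is supersingular if and only if it contains a character of $\Ha$.
\end{itemize}

All characters of $\Ha$ are thus defined over $k$. Given $\chi$ and $b\in k^\times$, extend $\chi$ to $\Ha[U^{\pm n}]$ by $U^n\mapsto b$, and let $M(\chi,b)$ be the induced $\HH$-module. It has a basis $e,Ue,\ldots,U^{n-1}e$, where $\Ha$ acts on $e$ by $\chi$. By (H2) and Lemma \ref{cliff}, the absolutely simple supersingular modules of dimension $n$ are classified, through $M(\chi,b)$, by the pairs
\begin{gather}(\mbox{an orbit of }n\mbox{ characters of }\Ha,\quad b\in k^\times).\label{hpar}\end{gather}

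{\bf Definition:} For a character $\chi$ of $\Ha$ and $i\in\Z$, define $s_i\in\Z/(p-1)\Z$ and $k_i\in\{0,\ldots,p-1\}$ by
$$\chi_i([\tau(a)])=a^{-s_i},\qquad\chi_i([h(a)])=a^{k_i},\qquad\chi_i(S)=-\delta_{k_i,p-1}.$$
Put $r_i=p-1-k_i$.\\

Applying $\chi_i$ to the last relation in (\ref{rel}) gives
\begin{gather}s_i=s_{i-1}+r_i\qquad\mbox{in }\Z/(p-1)\Z.\label{walk}\end{gather}
Every $n$-periodic sequence $(s_i,r_i)$ satisfying (\ref{walk}) comes from exactly one $\chi$. Indeed, the $u^{-i}\tau u^i$ form a basis of the cocharacters of the diagonal torus, so the $s_i$ amount to a character of $\overline T$. If $s_i\ne s_{i-1}$, then $r_i$ is determined and (H1) forces $\chi_i(S)=0$. If $s_i=s_{i-1}$, then the two possibilities $r_i\in\{0,p-1\}$ correspond to the two values of $\chi_i(S)$ allowed by (H1).\\

{\bf Definition:} Let $C=\Z_{(p)}/(p-1)\Z$. By an orbit in $C$ we mean an orbit under multiplication by $p$. Put
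$$y_i=\sum_{j\ge1}r_{i+j}p^{-j}\in[0,1],\qquad x(\chi)=s_0+y_0\in C.$$
The series is summed in ${\mathbb R}$. By periodicity its value lies in $(p^n-1)^{-1}\Z$.

\begin{lem}\label{digits} We have $x(\chi_i)=s_i+y_i=p^ix(\chi)$. The map $\chi\mapsto x(\chi)$ induces a bijection between the orbits of $n$ characters of $\Ha$ and the orbits of $n$ points in $C$.
\end{lem}

{\sc Proof:} The first claim follows from (\ref{walk}), from $ps_{i-1}=s_{i-1}$, and from
\begin{gather}py_{i-1}=r_i+y_i.\label{shift}\end{gather}
If $x(\chi)$ is the class of an integer, then the $r_i$ are all $0$ or all $p-1$, so $\chi_1=\chi$. The classes of integers in $C$ are fixed by $p$. Since $n\ge2$, it therefore suffices to show that each non integral $x\in C$ with $p^nx=x$ has exactly one preimage.

The denominator of such an $x$ is prime to $p$ and greater than $1$. So $x$ has a unique expansion $s_0+\sum_{j\ge1}r_jp^{-j}$ with $s_0\in\Z/(p-1)\Z$ and $0\le r_j\le p-1$. The expansion of $p^ix$ has integer part $s_i=s_0+r_1+\cdots+r_i$ and digits $r_{i+1},r_{i+2},\ldots$. Hence $p^nx=x$ says precisely that both sequences are $n$-periodic. They then come from exactly one $\chi$.\hfill$\Box$

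\subsection{The $(\varphi,\Gamma)$-module of $M(\chi,b)$}

\begin{pro}\label{explicit} Let $M=M(\chi,b)$ with $\chi_1\ne\chi$, and put $c=b\prod_{i=1}^nk_i!\in k^\times$. There are $f_i\in\D(M)$, for $i\in\Z$, such that $f_0,\ldots,f_{n-1}$ is a basis and
$$\varphi(f_{i-1})=t^{-r_i}f_i,\qquad f_{i+n}=c^{-1}f_i,\qquad\gamma_a(f_i)\in a^{s_i}(1+t\Lambda)f_i.$$
\end{pro}

{\sc Proof:} Define $e_i\in M$ for $i\in\Z$ by $e_0=e$ and $e_i=k_i!\,Ue_{i-1}$. Then $\Ha$ acts on $e_i$ by $\chi_i$, and $e_{i+n}=ce_i$. Lemma \ref{sl2}(c), applied to $Ue_{i-1}$, gives $t^{k_i}\varphi e_{i-1}=e_i$ in $\Delta=\Delta(M)$. Consequently
$$t^{p^jk_{i-j}}\varphi^{j+1}e_{i-j-1}=\varphi^je_{i-j},\qquad t^{m(i,j)}\varphi^je_{i-j}=e_i,$$
where $m(i,j)=\sum_{l=0}^{j-1}p^lk_{i-l}$. As $\chi_1\ne\chi$, not all $k_l$ vanish, so $m(i,j)$ tends to infinity with $j$. Since $e_i\ne0$ and $te_i=0$, we obtain isomorphisms of $\Lambda$-modules
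$$\Delta_i:=\bigcup_{j\ge0}\Lambda\varphi^je_{i-j}\ \cong\ k((t))/\Lambda,\qquad\varphi^je_{i-j}\mapsto t^{-1-m(i,j)}.$$
In these coordinates $\varphi:\Delta_{i-1}\to\Delta_i$ is given by $t^j\mapsto t^{r_i+pj}$, because $m(i,j+1)=k_i+p\,m(i-1,j)$. Each $\Delta_i$ is stable under $\Gamma$. The map $\Delta_0\oplus\cdots\oplus\Delta_{n-1}\to\Delta$ is surjective by Proposition \ref{finite}. It is injective because it is injective on the kernel of $t$, which has the basis $e_0,\ldots,e_{n-1}$.

Let $f_i\in\Delta^*$ send $t^j\in\Delta_i$ to $(-1)^j$ for $j<0$, and vanish on the other summands. As $f_i(e_i)=-1$, it is a basis of the free $\Lambda$-module $\Delta_i^*$. The second and third formulae now follow from $e_{i+n}=ce_i$ and $\gamma_ae_i=a^{-s_i}e_i$.

By the binomial theorem, (\ref{crit}) is equivalent to $\ell'(t^a\varphi x)=(-1)^a\ell(x)$ for $0\le a<p$. For $x=t^j\in\Delta_{i-1}$ we have
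$$(t^{p-r_i}f_i)(t^a\varphi x)=f_i(t^{a+p(j+1)})=(-1)^af_{i-1}(t^{j+1})=(-1)^a(tf_{i-1})(x).$$
On the other summands both ends vanish. Hence $\varphi(tf_{i-1})=t^{p-r_i}f_i$, which is the first formula.\hfill$\Box$

\section{Galois representations}\label{secgal}

Let ${\mathcal I}\subset\Gal$ be the inertia group and $\varepsilon:\Gal\to\Z_p^\times$ the cyclotomic character. Embed $E=\F_p((t))$ into the tilt ${\mathbb C}_p^\flat$ by sending $1+t$ to a compatible system of primitive $p$-power roots of unity. Its separable closure $E^{\rm sep}$ contains $\Fb$, and we normalize the valuation by $v(t)=1$. We quote two more facts.

\begin{itemize}
\item[(G1)] (\cite{fon}) The group $\Gal$ acts on $E^{\rm sep}$, preserving $v$, with $g(1+t)=(1+t)^{\varepsilon(g)}$ and with the usual action on $\Fb$. This identifies ${\rm ker}(\varepsilon)$ with ${\rm Gal}(E^{\rm sep}/E)$. The smooth $k$-representation attached to an \'etale $(\varphi,\Gamma)$-module $\D$ over $k((t))$ is $W(\D)=(E^{\rm sep}\otimes_E\D)^{\varphi=1}$. Here $\varphi$ is the $p$-th power map on $E^{\rm sep}$, and $g$ acts by $g\otimes\gamma_{\varepsilon(g)}$. The natural map $E^{\rm sep}\otimes_{\F_p}W(\D)\to E^{\rm sep}\otimes_E\D$ is bijective.
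\item[(G2)] (\cite[1.7, 1.8]{ser}) For $x\in\Z_{(p)}$ and $g\in{\mathcal I}$, let $\theta_x(g)\in\Fb^\times$ be the residue class of $g(z)/z$, for any $z\in E^{\rm sep}$ with $v(z)=x$. Then $x\mapsto\theta_x$ is an isomorphism from $C$ onto the group of smooth characters ${\mathcal I}\to\Fb^\times$. If $\sigma$ is an arithmetic Frobenius element, then $\theta_x(\sigma g\sigma^{-1})=\theta_{px}(g)$.
\end{itemize}

In \cite{ser} these characters are indexed by $p$-adic valuations in $\Z_{(p)}/\Z$. The equivariant multiplicative map ${\mathbb C}_p^\flat\to{\mathbb C}_p$ translates our index $x$ into $px/(p-1)$. Note that $\theta_1$ is the reduction of $\varepsilon$ modulo $p$.

Put $V(M)=W(\D(M))$. Fix a root $t^{1/(p^n-1)}\in E^{\rm sep}$. It generates a totally ramified extension of $E$. We may therefore fix $\sigma\in{\rm ker}(\varepsilon)$ which leaves this root invariant and acts on $\Fb$ by the $p$-th power map.

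\begin{pro}\label{galois} Let $M=M(\chi,b)$ and $c$ be as in Proposition \ref{explicit}. Then $\sigma^n$ acts on $V(M)$ by $c$, and
$$(V(M)\otimes_k\Fb)|_{\mathcal I}\cong\bigoplus_{i=0}^{n-1}\theta_{p^ix(\chi)}.$$
\end{pro}

{\sc Proof:} Put $d_i=t^{y_i}\otimes f_i$, where $t^{y_i}$ is a power of the chosen root. By (\ref{shift}) and Proposition \ref{explicit},
$$\varphi(d_{i-1})=d_i,\qquad d_{i+n}=c^{-1}d_i.$$
Let $N=\bigoplus_{i=0}^{n-1}kd_i$, so that $E^{\rm sep}\otimes_E\D(M)=E^{\rm sep}\otimes_{\F_p}N$. On $N$ we have $\varphi^n=c^{-1}$, so some power of $\varphi$ is the identity on $N$. The coordinates of a $\varphi$-invariant vector in an $\F_p$-basis of $N$ are therefore algebraic over $\F_p$. With (G1) we conclude that
$$\Fb\otimes_{\F_p}V(M)=\Fb\otimes_{\F_p}N.$$
In particular the right hand side is stable under $\Gal$.

As $\sigma$ fixes $N$ pointwise, it acts on this space by $\varphi\otimes1$. On $V(M)$ this agrees with $1\otimes(\varphi|_N)^{-1}$, so $\sigma^n=c$ there.

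Let $g\in{\mathcal I}$. By Proposition \ref{explicit} we have $g(d_i)=\xi d_i$ with $\xi\in{\mathcal O}_{E^{\rm sep}}\otimes_{\F_p}k$, and the image of $\xi$ in $\Fb\otimes_{\F_p}k$ is $\theta_{y_i}(g)\theta_1(g)^{s_i}\otimes1$. By stability, $\xi$ itself lies in $\Fb\otimes_{\F_p}k$. Hence $\xi=\theta_{s_i+y_i}(g)\otimes1$. Now extend scalars along the multiplication map $\Fb\otimes_{\F_p}k\to\Fb$ and use $s_i+y_i=p^ix(\chi)$.\hfill$\Box$

\begin{satz}\label{main} For either version of the functor, $M\mapsto V(M)$ gives a bijection, on isomorphism classes, from

(a) the absolutely simple supersingular $\HH$-modules of dimension $n$ over $k$, onto

(b) the absolutely irreducible smooth $\Gal$-representations of dimension $n$ over $k$.
\end{satz}

{\sc Proof:} Wild inertia is a pro-$p$ group and tame inertia is abelian. So every non zero finite dimensional smooth representation over $\Fb$ contains a character of ${\mathcal I}$. The subgroup generated by ${\mathcal I}$ and $\sigma$ is dense in $\Gal$. Apply Lemma \ref{cliff} to its group algebra, with $B_0=k[{\mathcal I}]$ and $U=\sigma$. By (G2), the isomorphism classes in (b) inject into the set of pairs
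\begin{gather}(\mbox{an orbit of }n\mbox{ points in }C,\quad c\in k^\times).\label{gpar}\end{gather}

The isomorphism classes in (a) are the $M(\chi,b)$, indexed by the pairs (\ref{hpar}). For such a module the orbit of $x(\chi)$ has $n$ elements, by Lemma \ref{digits}. By Proposition \ref{galois} and Lemma \ref{cliff}, $V(M(\chi,b))$ therefore belongs to (b), and its pair is
$$\Big(\mbox{the orbit of }x(\chi),\quad b\prod_{i=1}^nk_i!\Big).$$
The product is a unit which depends only on the orbit of $\chi$. By Lemma \ref{digits}, this map from (\ref{hpar}) to (\ref{gpar}) is thus bijective. It is the composite of $M\mapsto V(M)$ with an injection, so $M\mapsto V(M)$ is bijective too.\hfill$\Box$

\end{document}
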